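\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\EE{\mathcal E}
\newcommand\Ex{\mathbb E}
\newcommand\vv{\textsc{v}}
\newcommand\ww{\textsc{w}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Many-boson ground states on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when a non-compact metric graph traps $N$ bosons with attractive
contact interaction. The topological condition of Adami, Serra and Tilli,
known to obstruct NLS ground states, is shown to exclude a ground state of
the full quantum system for every $N$ and every coupling, and to be the only
topological obstruction. In the mean-field scaling we prove that, for all but
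two topologies and almost all edge lengths, the bosons are trapped for large $N$ if
and only if the cubic NLS energy has a ground state, and that they then
condense. For a line with a short pendant quantum fluctuations destroy the
NLS ground state, and we find the sharp asymptotic length at which this happens.
\end{abstract}

\noindent{\small AMS Subject Classification: 81Q35, 81V70, 35R02, 35Q55, 49J40.}
\smallskip

\noindent{\small Keywords: Metric graphs, Lieb--Liniger model, binding,
Bose--Einstein condensation, nonlinear Schr\"odinger equation.}

\section{Introduction}

The subject of this paper is the existence of a ground state for the Hamiltonian
\begin{equation}\label{HN}
H_N=-\sum_{i=1}^N\partial_{i}^2-g\sum_{i<j}\delta(x_i-x_j),\qquad g>0,
\end{equation}
of $N$ attracting bosons on a \emph{non-compact metric graph} $\G$, and its
relation with the minimization of the cubic NLS energy at fixed mass $\mu>0$,
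\begin{equation}\label{minE}
\min\Bigl\{E(u,\G)=\frac12\|u'\|_{L^2(\G)}^2-\frac14\|u\|_{L^4(\G)}^4\ :\
u\in H^1(\G),\ \|u\|_{L^2(\G)}^2=\mu\Bigr\}.
\end{equation}
We first describe the results in words; the statements are in
Section~\ref{sec:defi}.

On the real line \eqref{HN} is the attractive Lieb--Liniger model \cite{LL}.
McGuire \cite{McG} found that the particles form a cluster, a \emph{quantum
soliton}, with energy
\begin{equation}\label{SN}
S_N=-\frac{g^2}{48}\,N(N^2-1).
\end{equation}
The cluster moves freely, so there is no ground state. On a half-line it
sticks to the endpoint (\cite{Kardar}, see also \cite{DKLT}). Both facts come
from explicit solutions, which are not available on a graph with junctions.

Problem \eqref{minE} is much better understood. Adami, Serra and Tilli
\cite{AST} discovered a topological condition, called (H), under which the
infimum equals the energy of the soliton on $\R$ and, apart from a few special
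graphs, is not attained. They also proved that a line with a pendant of any
length does carry a minimizer. A large literature followed (see
\cite{AST2,BMP,CN} and the survey \cite{KNP}), and it is now known that
existence depends in a delicate way on the lengths of the edges and on $\mu$.

We prove three things about the quantum system itself. First, the obstruction
(H) is \emph{exact}. Under (H) the bottom of the spectrum of $H_N$ is $S_N$,
and is not an eigenvalue, for every $N\ge2$ and every $g>0$. Conversely, any
topology violating (H) binds the particles for suitable lengths
(Theorem~\ref{thH}). The rearrangements of \cite{AST} are not suited to an
interaction supported on the diagonals of $\G^N$. We replace them with a
\emph{total ordering} of the graph, which is used to route half of the
particles to infinity upwards and the other half downwards.

Second, on a general graph the NLS energy \emph{decides} whether the gas is
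trapped. For $g=\mu/N$, every topology but two, and almost every choice of the
lengths, $H_N$ has a ground state for large $N$ if and only if \eqref{minE} has
a solution. In that case the particles condense on the solutions of
\eqref{minE} (Theorems~\ref{thMF} and~\ref{thiff}). The ``only if'' part
cannot be read off an asymptotic expansion of the energy, since one must
exclude an eigenvalue at an arbitrarily small distance below $S_N$.

Third, this agreement is not uniform in the graph. On a line with a pendant of
length $\ell$, problem \eqref{minE} always has a solution, but the quantum
system undergoes a sharp transition at $\mu\ell\sim 8N^{-2/5}$
(Theorem~\ref{thT}).

\bigskip

The main physical motivation given in \cite{AST} is to know whether a
condensate stays in a branched trap or escapes along one of its arms. The
passage from the many-body system to the NLS energy is taken for granted
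there, and is expressly left aside in the lectures \cite[Section~1]{AST3}.
Contact interactions on graphs have been studied by Harmer \cite{Harmer} for
two particles on a star, and by Bolte and Kerner, mostly on compact graphs and
with different questions in mind (see the review \cite{BK}). We know of no
earlier result on binding for \eqref{HN} on general graphs. In Euclidean space
the mean-field limit is classical: see \cite{CD} for the present model on $\R$
and \cite{LNR} for a general theory. The closest relative of our second result
is the asymptotic determination, by Hartree theory, of the number of bosons
that a nucleus can bind \cite{BL,Solovej}. Our starting point is the
one-dimensional model \eqref{HN}: we do not discuss its derivation from a
three-dimensional trap, nor NLS powers other than the one produced by pair
interactions.

After the statements in Section~\ref{sec:defi}, Sections~\ref{sec:prelim}
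and~\ref{sec:aux} collect the tools. Nonexistence is treated in
Section~\ref{sec:non}, existence in Section~\ref{sec:ex}, and the line with a
pendant in Section~\ref{sec:T}.

\section{Setting, notation and main results}\label{sec:defi}

Throughout, $\G$ is a connected metric graph with finitely many edges, at
least one of which is a half-line. Loops and multiple edges are allowed. Each
half-line ends at its own \emph{vertex at infinity}, which is not a point of
$\G$. Vertices of degree two are irrelevant, and we assume that there are
none, unless $\G=\R$. Functions are real valued, and $\|\cdot\|$ is the $L^2$
norm. The space $H^1(\G)$ consists of the continuous functions that are $H^1$
on each edge. If $\gamma$ is a path from $y\in\G$ to infinity that repeats no
edge, then
\begin{equation}\label{path}
u(y)^2\le 2\int_\gamma|uu'|\qquad\forall u\in H^1(\G).
\end{equation}

Given $\psi:\G^N\to\R$ and $z\in\G^{N-1}$, the \emph{slice} $\psi_{i,z}$ is
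the function of $x_i$ obtained by setting the other variables equal to $z$. We
write $\psi\in H^1(\G^N)$ if almost all slices are in $H^1(\G)$ and
$\psi,\partial_1\psi,\dots,\partial_N\psi\in L^2(\G^N)$. On each product of
edges such a $\psi$ is an ordinary $H^1$ function. We set
\[
Q_N(\psi)=\sum_i\|\partial_i\psi\|^2-g\sum_{i<j}D_{ij}(\psi),\qquad
D_{ij}(\psi)=\int_{\G^{N-1}}\bigl(\psi|_{x_i=x_j}\bigr)^2 .
\]
By \eqref{path},
\begin{equation}\label{trace}
D_{ij}(\psi)\le2\|\psi\|\,\|\partial_i\psi\|,
\end{equation}
so $Q_N$ is closed and bounded below on $H^1(\G^N)$. The operator $H_N$ is the
one associated with $Q_N$, and the bottom of its spectrum is
\[
\EE_N(\G)=\inf\bigl\{Q_N(\psi)\ :\ \psi\in H^1(\G^N),\ \|\psi\|=1\bigr\}.
\]
A \emph{ground state} of $H_N$ is a minimizer. Requiring $\psi$ to be
symmetric, as one should for bosons, changes neither the infimum nor the
minimizers (Lemma~\ref{lempos}). Our first result holds on every graph.

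\begin{theorem}\label{thgen}
For every $N\ge2$ and $g>0$,
\begin{equation}\label{bounds}
-\frac{g^2}{24}N(N-1)(2N-1)=\EE_N(\R^+)\le\EE_N(\G)\le\EE_N(\R)=S_N .
\end{equation}
Moreover, $H_N$ has a ground state if and only if $\EE_N(\G)<S_N$.
\end{theorem}

The condition introduced in \cite{AST} can be stated as follows.
\begin{itemize}
\item[(H)] Whichever edge is deleted from $\G$, each component of the
remaining graph has a vertex at infinity.
\end{itemize}
It holds, for example, for a star of two or more half-lines, and for two
half-lines joined by several parallel edges.

\begin{theorem}\label{thH}
Let $N\ge2$ and $g>0$ be arbitrary.
\begin{itemize}
\item[(i)] If $\G$ satisfies {\rm(H)}, then $\EE_N(\G)=S_N$ and $H_N$ has no
ground state.
\item[(ii)] If $\G$ does not satisfy {\rm(H)}, the lengths of its bounded
edges can be changed so that $H_N$ has a ground state.
\end{itemize}
\end{theorem}

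Now let $g=\mu/N$. The minimizers of \eqref{minE} on $\R$ are the translates
of $\pm\phi_\mu$, where $\phi_\mu$ is the soliton, and
$E(\phi_\mu,\R)=-\mu^3/96$. On any $\G$ the infimum in \eqref{minE} is at most
this number \cite[Theorem~2.2]{AST}, and it is attained when it is smaller
\cite{AST2}. The \emph{density matrix} of a normalized symmetric $\psi$ is the
operator on $L^2(\G)$ with kernel $\int\psi(x,z)\psi(x',z)\,dz$.

\begin{theorem}\label{thMF}
Let $g=\mu/N$. As $N\to\infty$, $\mu\,\EE_N(\G)/(2N)$ tends to the infimum in
\eqref{minE}. Moreover:
\begin{itemize}
\item[(i)] If this infimum is less than $E(\phi_\mu,\R)$, then $H_N$ has a
ground state for all large $N$. The density matrices $\gamma_N$ of the ground
states are precompact in trace norm, and each limit point has the form
$\mu^{-1}\int|u\rangle\langle u|\,dP(u)$, with $P$ a probability measure on
the positive solutions of \eqref{minE}. In particular
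$\gamma_N\to\mu^{-1}|u\rangle\langle u|$ if the positive solution $u$ is unique.
\item[(ii)] There is a finite set $X\subset(0,\infty)$, depending only on
$\G$, such that if $\mu\notin X$ and \eqref{minE} has no solution, then for
all large $N$ one has $\EE_N(\G)=S_N$ and $H_N$ has no ground state.
\end{itemize}
\end{theorem}

The set $X$ is determined by a linear problem, see \eqref{Lambda}. Note that
the convergence of the energies and Theorem~\ref{thH}~(i) give back
\cite[Theorem~2.3]{AST} in the cubic case.

Theorem~\ref{thMF} leaves undecided the masses in $X$, and the case where
\eqref{minE} has a solution with exactly the energy of the soliton. Both
situations are exceptional, and we obtain an equivalence.

\begin{theorem}\label{thiff}
Let $\mu>0$ and $g=\mu/N$. Fix the combinatorial type of $\G$, other than the
line and the line with one loop attached. For almost every choice of the
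lengths of the bounded edges, the following are equivalent:
\begin{itemize}
\item[(a)] problem \eqref{minE} has a solution;
\item[(b)] $H_N$ has a ground state for all large $N$;
\item[(c)] $H_N$ has a ground state for infinitely many $N$.
\end{itemize}
\end{theorem}

The two excluded types are true exceptions. They satisfy (H), so they never
bind, and yet they carry NLS ground states \cite[Example~2.4]{AST}.

Finally we consider the graph for which existence in \eqref{minE} was proved,
for all lengths and masses, in \cite[Theorem~2.6]{AST}.

\begin{theorem}\label{thT}
Let $g=\mu/N$, let $\G$ be a line with a pendant of length $\ell_N$, and assume that
\[
\tfrac18\,\mu\,\ell_N\,N^{2/5}\to\tau\in(0,\infty).
\]
For large $N$, $H_N$ has a ground state if $\tau>1$, and has none if $\tau<1$.
\end{theorem}

As the proof shows, at $\tau=1$ the energy gained on the pendant balances the
zero-point energy of the centre of mass.

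\section{Some preliminary results}\label{sec:prelim}

Our lower bounds are obtained one particle at a time, from the identity
\begin{equation}\label{slice}
Q_N(\psi)=\sum_{i=1}^N\int_{\G^{N-1}}q_z(\psi_{i,z})\,dz,\qquad
q_z(u)=\int_\G|u'|^2-\frac g2\sum_{j=1}^{N-1}u(z_j)^2 .
\end{equation}
We always discard the null set of those $z$ having two equal coordinates or a
coordinate at a vertex. We shall also use the IMS formula (see \cite{CFKS}):
if finitely many Lipschitz functions satisfy $\sum\chi_\alpha^2=1$, then
\begin{equation}\label{IMS}
Q_N(\psi)=\sum_\alpha Q_N(\chi_\alpha\psi)-\int\psi^2\sum_\alpha|\nabla\chi_\alpha|^2 .
\end{equation}
The next fact is standard.

\begin{lemma}\label{lempos}
The infimum $\EE_N(\G)$ can be computed on symmetric nonnegative functions. If
a ground state exists then, up to the sign, it is unique, symmetric and
positive a.e.
\end{lemma}

\begin{proof}
Replace $\psi$ by the square root of the average of $\psi^2$ over all
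permutations. This preserves the norm and $\sum D_{ij}$, and does not increase
$\|\nabla\psi\|$.

The Kirchhoff heat semigroup on the connected graph $\G$ improves positivity
(see e.g.\ \cite{Mugnolo}). Hence so do its $N$-th tensor power and the
resolvent $R=(-\Delta+1-\EE_N)^{-1}$ on $\G^N$; here $\EE_N=\EE_N(\G)\le0$, as one sees
by spreading a function along a half-line. Let $\psi\ge0$ be a ground state,
and $0\le f\in L^2$, $f\not\equiv0$. Testing the equation of $\psi$ with
$Rf>0$ and dropping the interaction gives
$\langle\psi,f\rangle\ge\langle\psi,Rf\rangle>0$. Thus $\psi>0$ a.e. If $\psi$
is any ground state then so is $|\psi|$, so $\psi^\pm$ belong to the
eigenspace and one of them vanishes. Therefore the eigenspace has dimension
one, and symmetry follows.
\end{proof}

If $F$ has bounded variation on an interval $(a,b)$, an integration by parts gives
\begin{equation}\label{square}
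\int_a^b(u'-Fu)^2=\int_a^b\bigl(|u'|^2+F^2u^2\bigr)+\int_{(a,b)}u^2\,dF-\bigl[Fu^2\bigr]_a^b .
\end{equation}
The relevant values of $F$ are the numbers
\begin{equation}\label{am}
a_m=\frac g4(N-1-2m),\qquad\text{which satisfy}\quad\sum_{m=0}^{N-1}a_m^2=-S_N .
\end{equation}
On $\R^N$ we use the coordinate $s=N^{-1/2}\sum x_i$ and the orthogonal
projection $y$ of $x$ on $\{\sum x_i=0\}$. McGuire's function is
$\Phi=e^{-W}$, with $W=\frac g4\sum_{i<j}|x_i-x_j|$. Note that $W$ depends
only on $y$, and is a norm in this variable.

\begin{lemma}\label{lemline}
If $\G=\R$ and $\Phi f\in H^1(\R^N)$, then
\begin{equation}\label{gsr}
Q_N(\Phi f)-S_N\|\Phi f\|^2=\int_{\R^N}\Phi^2|\nabla f|^2 .
\end{equation}
Moreover $\EE_N(\G)\le\EE_N(\R)=S_N$ for every $\G$.
\end{lemma}

\begin{proof}
We have $\partial_i\log\Phi=a_m$, where $m$ is the number of particles to the
left of $x_i$. As a function of $x_i$, this jumps by $-g/2$ at every other
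particle. So \eqref{gsr} follows from \eqref{slice}, \eqref{square} and
\eqref{am}. If $f(x)=\chi(x/R)$ with $\chi\in C_c^\infty$ equal to $1$ near
$0$, the right-hand side is $O(1/R)$, while $\|\Phi f\|^2\ge cR$. Hence
$\EE_N(\R)=S_N$. After a translation, these trial functions can be placed on a
half-line of $\G$.
\end{proof}

It is convenient to normalize the NLS problem by writing $u=\sqrt\mu\,v$. We set
\[
J(v)=\frac2\mu E(\sqrt\mu\,v,\G)=\int_\G|v'|^2-\frac\mu2\int_\G v^4,\qquad
J_\G=\inf_{\|v\|=1}J(v),\qquad\kappa=\frac\mu4 .
\]
Then $J_\G\le J_\R=-\mu^2/48$. The normalized soliton
$\varphi(x)=\sqrt{\kappa/2}\,\mathop{\rm sech}(\kappa x)$ solves
$-\varphi''+\kappa^2\varphi=\mu\varphi^3$, and on $\R$ every minimizing
sequence has a subsequence that converges in $H^1$ to $\pm\varphi$ after
translations \cite{CL}. The following is a variant of a result of \cite{AST2}.

\begin{lemma}\label{lemcc}
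Let $v_n\ge0$ be a minimizing sequence for $J_\G$. Along a subsequence, either
$v_n$ converges in $H^1(\G)$ to a minimizer, or $J_\G=J_\R$ and
$v_n-\varphi(\cdot-y_n)\to0$ in $L^2(h)$ for some half-line $h$ and some
$y_n\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{path} the sequence is bounded in $H^1$, so we may assume
$v_n\rightharpoonup v$. If $\|w\|^2=\theta\in(0,1)$, then
$J(w)>\theta J(w/\sqrt\theta)\ge\theta J_\G$. Since
$J(v_n)=J(v)+J(v_n-v)+o(1)$ by the Brezis--Lieb lemma, $\|v\|$ is $0$ or $1$.
If $\|v\|=1$, the convergence is strong in $L^2$ and $L^4$, so $v$ is a
minimizer and the convergence is strong in $H^1$.

If $v=0$, then $v_n\to0$ locally uniformly. On each half-line $h$ we change
$v_n$ by $o(1)$ in $H^1$ to make it vanish at the origin, and extend it by
zero to $\R$. If $\theta_h$ is the limit of its mass, then $\sum\theta_h=1$
and, by scaling, $J_\G\ge J_\R\sum\theta_h^3$. Since $J_\G\le J_\R<0$, we get
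$J_\G=J_\R$ and $\theta_h=1$ for one $h$. On this half-line we have, after
normalization, a minimizing sequence for $J_\R$ that vanishes on $\R^-$, and
\cite{CL} applies.
\end{proof}

Whether a distant soliton is attracted or repelled by the rest of the graph
depends on a Dirichlet-to-Neumann map (compare \cite{BMP}). Let $h$ be a
half-line with origin $\vv$, let $\G_h$ be $\G$ without the interior of $h$,
and set
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda_h(\kappa)=\min\Bigl\{\int_{\G_h}|w'|^2+\kappa^2w^2\ :\ w\in H^1(\G_h),\ w(\vv)=1\Bigr\},\\
X=\{4\kappa\ :\ \kappa>0,\ \Lambda_h(\kappa)=\kappa\text{ for some }h\}.
\end{gathered}
\end{equation}
For $\G=\R$, where Theorem~\ref{thMF}~(ii) is void, we put $X=\emptyset$ instead.

\begin{lemma}\label{lemDN}
If $\Lambda_h(\kappa)<\kappa$ for some $h$, then $J_\G<J_\R$. The set $X$ is
finite and, for a fixed $\mu$ and a fixed combinatorial type, $\mu\notin X$
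for almost all lengths.
\end{lemma}

\begin{proof}
For large $y$ let $\delta=\varphi(y)$. Define $v=\varphi(\cdot-y)$ on $h$ and
$v=\delta w$ on $\G_h$, with $w$ optimal in \eqref{Lambda}. As
$\int_y^\infty(|\varphi'|^2+\kappa^2\varphi^2)=\kappa\delta^2+O(\delta^4)$,
\[
J(v)+\kappa^2(\|v\|^2-1)=J_\R+(\Lambda_h(\kappa)-\kappa)\delta^2+O(\delta^4).
\]
Moreover $\|v\|^2=1+O(\delta^2)$ and $\int(|v'|^2-\mu v^4)=-\kappa^2+O(\delta^2)$,
so the left-hand side equals $J(v/\|v\|)+O(\delta^4)$. This proves the first claim.

If $\G=\R^+$ then $\Lambda_h=0$, so we may assume $\deg\vv\ge3$. Prescribe the
values of $w$ at the vertices. The least contribution to \eqref{Lambda} of an
edge of length $\ell_e$ with end values $a,b$ is
\[
\kappa\bigl[(a^2+b^2)\coth\kappa\ell_e-2ab/\sinh\kappa\ell_e\bigr],
\]
and that of a half-line is $\kappa a^2$. The sum is $\kappa$ times a positive
definite quadratic form. Its matrix $M$ is a rational function of the
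variables $t_e=\exp(-\kappa\ell_e)$, and at $t=0$ it is the diagonal matrix of
the degrees in $\G_h$. So $\Lambda_h/\kappa=1/(M^{-1})_{\vv\vv}$ is rational
in $t$, with value $\deg\vv-1\ge2$ at $t=0$. Thus $\Lambda_h=\kappa$ implies
$P(t)=0$, for a polynomial $P$ with $P(0)\neq0$ that depends only on the type
and on $h$. For fixed $\kappa$, this defines a null set of lengths. For fixed
lengths, $P(t)$ is a nonzero finite sum of real exponentials in $\kappa$, and
has finitely many zeros.
\end{proof}

\section{Some auxiliary results}\label{sec:aux}

The first result of this section shows that splitting the particles into two
groups never pays. It is a variational counterpart of the log-convexity of the
moments of the stochastic heat equation, whose connection with \eqref{HN} on
the line is well known \cite{BC}. We write $\EE_k=\EE_k(\G)$, with the same
$g$ for all $k$, and $\EE_0=\EE_1=0$.

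\begin{proposition}\label{propconc}
For $N\ge1$ one has $\EE_{N+1}+\EE_{N-1}\le2\EE_N$. Consequently
\begin{equation}\label{subadd}
\EE_N<\EE_k+\EE_{N-k}\le\EE_k+S_{N-k}\qquad\text{for }1\le k\le N-1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\EE_2\le S_2<0$, we may take $N\ge2$. Let $\psi(x,z)$ be normalized,
with $z\in\G^{N-1}$, and let $a(z)=\|\psi(\cdot,z)\|$. We may assume that $a$
is locally bounded away from zero: it suffices to normalize
$|\psi|+\delta w^{\otimes N}$, with $0<w\in H^1(\G)$ and $\delta$ small. Put
$u_z=\psi(\cdot,z)/a(z)$ and
\[
\Psi(x,x',z)=a(z)\,u_z(x)\,u_z(x').
\]
Both $a$ and $\Psi$ are normalized. In each variable $z_j$, the $L^2(\G)$-valued map
$z\mapsto u_z$ is locally $H^1$, and $\langle u_z,\partial_{z_j}u_z\rangle=0$
because $\|u_z\|=1$. Hence
\[
\|\partial_{z_j}\psi\|^2=\|\partial_{z_j}a\|^2+b_j,\qquad
\|\partial_{z_j}\Psi\|^2=\|\partial_{z_j}a\|^2+2b_j,
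\]
where $b_j=\int a^2\|\partial_{z_j}u_z\|^2dz$. Also
$\|\partial_x\Psi\|=\|\partial_{x'}\Psi\|=\|\partial_x\psi\|$. So $a$ and
$\Psi$ are in $H^1$, and $\|\nabla\Psi\|^2+\|\nabla a\|^2=2\|\nabla\psi\|^2$.

A pair $(z_i,z_j)$ has the same interaction in $a$, $\psi$ and $\Psi$. Each of
the pairs $(x,z_j)$ and $(x',z_j)$ interacts in $\Psi$ as $(x,z_j)$ does in
$\psi$. The remaining pair $(x,x')$ can only lower the energy. Therefore
$Q_{N+1}(\Psi)+Q_{N-1}(a)\le2Q_N(\psi)$, which proves concavity.

The increments $\EE_k-\EE_{k-1}$ are thus nonincreasing, the first is zero and
the second is negative. So their averages $\EE_k/k$ decrease strictly, and
\eqref{subadd} follows, with Lemma~\ref{lemline}.
\end{proof}

\begin{proposition}\label{propthr}
If $N\ge2$ and $\EE_N(\G)=S_N$, then $H_N$ has no ground state.
\end{proposition}

\begin{proof}
Suppose $\psi>0$ is a ground state. Identify with $(0,\infty)^N\subset\R^N$
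the configurations in which all particles lie on a given half-line, and let
$L=\partial_s^2+\Delta_y-2\nabla W\cdot\nabla_y$. For
$\zeta\in C_c^2((0,\infty)^N)$, test the equation of $\psi$ with $\Phi\zeta$.
The polarized form of \eqref{gsr} gives
$\int\Phi^2\nabla(\psi/\Phi)\cdot\nabla\zeta=0$, that is,
\begin{equation}\label{harm}
\int\psi\,\Phi\,L\zeta=0 .
\end{equation}
For $s>0$ let $f=s^{3/2}-b^{3/2}-|y|^4/s$. On the set $A=\{f>0\}$ we have
$s>b$ and $|y|<s^{5/8}$. Hence, if $b$ is large, $\overline A\subset(0,\infty)^N$
and $|y|\le s$ on $A$. Using $y\cdot\nabla W=W$, we find on $A$
\begin{align*}
Lf&=\frac3{4\sqrt s}-\frac{2|y|^4}{s^3}-\frac{|y|^2}s\bigl(4N+4-8W(y)\bigr)\\
&\ge\frac3{4\sqrt s}-\frac{|y|^2}s\bigl(4N+6-8W(y)\bigr)\ge\frac3{4\sqrt s}-\frac Cs>0,
\end{align*}
again for $b$ large. Here $C=C(N,g)$ is finite because $W$ is a norm.

Let $\Gamma\in C^2(\R)$ be convex, with $\Gamma=0$ on $\R^-$ and
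$0<\Gamma'\le1$ on $(0,\infty)$. Then $w=\Gamma(f)$, extended by zero, is of
class $C^2$. It satisfies $Lw>0$ a.e.\ on $A$ and $Lw=0$ a.e.\ elsewhere,
together with $w\le s^{3/2}$ and $|\partial_sw|\le3s^{1/2}$ on $A$. Take
$\zeta=\chi(s/R)w$ in \eqref{harm}, where $\chi\ge0$ is smooth, equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $\int_{\{R<s<2R\}}\Phi^2=CR$,
\[
\int_{A\cap\{s<R\}}\psi\,\Phi\,Lw\le CR^{-1/2}\int_{A\cap\{R<s<2R\}}\psi\,\Phi
\le C\|\psi\|_{L^2(A\cap\{s>R\})} .
\]
The right-hand side tends to zero as $R\to\infty$, which contradicts $\psi>0$.
\end{proof}

We turn to the mean-field scaling $g=\mu/N$. For large $N$ let
$\eps=N^{-2/3}$, and divide the edges into \emph{cells} with lengths between
$\eps/2$ and $\eps$. For $z\in\G^{N-1}$, let $\sigma_z$ be the function that
is constant on each cell $I$ and satisfies
$\int_I\sigma_z=\#\{j:z_j\in I\}/(N-1)$. Given a normalized $\psi$, define
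$a(z)$ and, where $a(z)>0$, $u_z$ as above, and let $\Ex$ be the expectation
with respect to $a(z)^2dz$. The idea of letting one particle move in the field
of the others, frozen, goes back to L\'evy-Leblond \cite{Levy}; see also
\cite{Lewin}.

\begin{proposition}\label{propMF}
Let $g=\mu/N$, and let $\psi\ge0$ be symmetric and normalized, with
$Q_N(\psi)\le0$. Then, with $C=C(\mu)$,
\begin{equation}\label{MF}
\Ex\Bigl[J(u_z)+\frac\mu2\|u_z^2-\sigma_z\|^2\Bigr]\le\frac{Q_N(\psi)}N+CN^{-1/3}.
\end{equation}
In particular, $\EE_N(\G)/N\to J_\G$.
\end{proposition}

\begin{proof}
Let $T=\|\partial_1\psi\|^2=\Ex\|u_z'\|^2$ and $D=D_{12}(\psi)=\Ex\,u_z(z_1)^2$.
By symmetry and \eqref{trace},
\[
0\ge Q_N(\psi)/N\ge T-\tfrac\mu2D\ge T-\mu\sqrt T,
\]
so $T\le\mu^2$. Let $w(x,x')=1/|I|$ if $x$ and $x'$ are in the same cell $I$,
and $w=0$ otherwise. Put $D'=\int w(x_1,x_2)\psi^2$. By \eqref{path}, the
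oscillation of $u_z^2$ on a cell is at most
$2\sqrt\eps\,\|u_z\|_\infty\|u_z'\|\le C\sqrt\eps\,\|u_z'\|^{3/2}$. Hence
$|D-D'|\le C\sqrt\eps$. By symmetry again,
\[
\Ex\int\sigma_zu_z^2=D',\qquad
\Ex\int\sigma_z^2=\frac1{(N-1)^2}\sum_{j,k}\Ex\,w(z_j,z_k)\le D'+\frac2{(N-1)\eps}.
\]
Therefore $\Ex\|u_z^2-\sigma_z\|^2\le\Ex\int u_z^4-D+CN^{-1/3}$. The left-hand
side of \eqref{MF} is then at most $T-\frac\mu2D+CN^{-1/3}$, and \eqref{MF}
follows. It gives $\liminf\EE_N/N\ge J_\G$. The opposite inequality follows
from $Q_N(v^{\otimes N})/N\to J(v)$ for normalized $v$.
\end{proof}

\section{Proof of the nonexistence results}\label{sec:non}

We begin with the simplest instance of the routing argument.

\begin{proof}[Proof of \eqref{bounds}]
The upper bound is in Lemma~\ref{lemline}. Fix a half-line $h$, and let $b(x)$
be the coordinate of $x$ if $x\in h$, and $-\mathop{\rm dist}(x,h)$ otherwise.
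The level sets of $b$ are finite, and every point is joined to infinity by a
path along which $b$ increases strictly. Apply \eqref{path} to such paths
starting at $z_1,\dots,z_{N-1}$. If $m(x)=\#\{j:b(z_j)<b(x)\}$, we get
\[
\frac g2\sum_ju(z_j)^2\le g\int_\G m|uu'|\le\int_\G|u'|^2+\frac{g^2}4\int_\G m^2u^2 .
\]
In almost every configuration, the values of $m$ seen by the $N$ particles are
$0,\dots,N-1$. So \eqref{slice} gives
$Q_N(\psi)\ge-\frac{g^2}4\sum_{m<N}m^2\,\|\psi\|^2$, which is the lower bound.
On $\R^+$ all these inequalities are equalities for the $H^1$ function
$\exp\bigl(-\frac g2\sum_{i<j}\max(x_i,x_j)\bigr)$.
\end{proof}

Under (H), every point is joined to infinity by two essentially disjoint paths
\cite[Lemma~5.1]{AST}. We need to choose these paths coherently for all points
at once. The next lemma is an edge version of the $st$-numbering of graph
theory (see \cite{LEC,IR}).

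\begin{lemma}\label{lemorder}
If $\G$ satisfies {\rm(H)}, its edges can be oriented and listed in such a way
that each edge starts at infinity or at the end of an earlier edge, and ends
at infinity or at the start of a later edge.
\end{lemma}

\begin{proof}
Merge the vertices at infinity into a single vertex $\infty$. By (H) the new
graph has no cut-edge, so every edge lies on a cycle. We enlarge a list with
the stated property, starting from the empty one.

Let $V'$ consist of $\infty$ and of the endpoints of the listed edges. Put
$t(\infty)=0$ and, for any other $\vv\in V'$, let $t(\vv)$ be the position of
the first listed edge that ends at $\vv$. By the property of the list such an
edge exists, and some edge in a later position starts at $\vv$.

If the list is incomplete, some unlisted edge has an endpoint in $V'$. Leave
$V'$ along this edge, and follow a cycle through it up to the first return to
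$V'$. This gives a chain of unlisted edges, with endpoints $\vv,\ww\in V'$
(possibly equal) and no interior vertex in $V'$. Name the endpoints so that
$t(\vv)\le t(\ww)$. Orient the chain from $\vv$ to $\ww$, and insert its
edges, in this order, immediately after position $t(\vv)$. Unless
$\vv=\infty$, an edge ending at $\vv$ precedes the chain. Unless $\ww=\infty$,
an edge starting at $\ww$ follows it. So the longer list has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thH} (i)]
Order the interior points of the edges first by the position of their edge in
the list of Lemma~\ref{lemorder}, and then along the orientation. Call this
order $\prec$. Moving forwards from a point $y$, and passing each time to a
later edge, we obtain an \emph{ascending} path to infinity, whose points
(vertices apart) are $\succ y$. Moving backwards we obtain a \emph{descending}
path, whose points are $\prec y$.

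Given $z$, label its coordinates so that $z_1\prec\dots\prec z_{N-1}$. Use
\eqref{path} with an ascending path for $j>N/2$, and with a descending path
for $j<N/2$. For $j=N/2$ use both, each with weight $1/2$. Let $x$ be a point
preceded by exactly $m=m(x)$ of the $z_j$. The ascending paths through $x$
start at points $z_j$ with $j\le m$, so their total weight is at most
$(m-\frac{N-1}2)^+$. The descending ones have $j>m$, and total weight at most
$(\frac{N-1}2-m)^+$. The sum of these two numbers is $2|a_m|/g$. Hence
\[
\frac g2\sum_ju(z_j)^2\le2\int_\G|a_{m(x)}|\,|uu'|\,dx\le\int_\G|u'|^2+\int_\G a_{m(x)}^2u^2\,dx .
\]
Once more, the $N$ particles see the values $m=0,\dots,N-1$. By \eqref{slice}
and \eqref{am}, $Q_N(\psi)\ge S_N\|\psi\|^2$. We conclude by
Lemma~\ref{lemline} and Proposition~\ref{propthr}.
\end{proof}

Without (H), an exact bound is still possible when most of the particles lie
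on one repelling half-line. Let $\theta_h(x)=\min(x,1)$ on the half-line $h$
and $\theta_h=0$ on $\G_h$, and set
\[
A_h(x_1,\dots,x_N)=\frac1N\sum_i\theta_h(x_i).
\]

\begin{lemma}\label{lemfar}
Let $g=\mu/N$ and $\Lambda_h(\kappa)>\kappa$. There are $c,\eta>0$ such that,
for large $N$ and every $\psi\in H^1(\G^N)$ vanishing on $\{A_h<1-\eta\}$,
\[
Q_N(\psi)-S_N\|\psi\|^2\ge cN\int(1-A_h)\psi^2 .
\]
\end{lemma}

\begin{proof}
Consider a nonzero slice $u=\psi_{i,z}$. The number $k$ of points $z_j$ in
$\G_h$ is at most $\eta N$. Define $F=a_k$ on $\G_h$, and $F(x)=a_{k+m(x)}$ on
$h$, where $m(x)$ counts the $z_j$ in $(0,x)\subset h$. By \eqref{square} on $h$,
\begin{align*}
q_z(u)+\int_\G F^2u^2={}&\int_h(u'-Fu)^2\\
&+\int_{\G_h}\bigl(|u'|^2+a_k^2u^2\bigr)-a_ku(\vv)^2-\frac g2\sum_{z_j\in\G_h}u(z_j)^2 .
\end{align*}
Let $n(u)=\int_{\G_h}(|u'|^2+\kappa^2u^2)$. Then $u(\vv)^2\le n(u)/\Lambda_h$
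and $\sup_{\G_h}u^2\le Cn(u)$. Moreover $0\le\kappa-a_k\le\kappa(2\eta+1/N)$
and $gk\le\mu\eta$. So the second line is at least
\[
\bigl(1-\kappa/\Lambda_h-C\eta-C/N\bigr)\,n(u)\ge c'n(u),\qquad c'>0,
\]
provided $\eta<1/4$ is small and $N$ is large. Since $|F|\le\kappa$,
Gronwall's lemma on $(0,1)\subset h$ bounds $\int_0^1u^2$ by
$Cu(\vv)^2+C\int_h(u'-Fu)^2$. Thus
\begin{equation}\label{farslice}
q_z(u)+\int_\G F^2u^2\ge c\int_\G(1-\theta_h)u^2 .
\end{equation}
Now take a configuration with $k\le\eta N$ particles in $\G_h$. The particles
on $h$ see the values $F=a_k,\dots,a_{N-1}$. If $k\ge1$, those in $\G_h$ see
$F=a_{k-1}$, and $0\le a_{k-1}\le a_m$ for $m<k$. So the sum of the $N$ values
of $F^2$ is at most $-S_N$, and the claim follows from \eqref{slice} and
\eqref{farslice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMF} (ii)]
Since $J_\G$ is not attained, $J_\G=J_\R$ by Lemma~\ref{lemcc}. By
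Lemma~\ref{lemDN} and $\mu\notin X$, we have $\Lambda_h(\kappa)>\kappa$ for all
$h$. Fix $c>0$ and $\eta\in(0,1/4)$ such that Lemma~\ref{lemfar} holds for all $h$.

We claim that there is $\delta>0$ such that, for large $N$,
\begin{equation}\label{near}
Q_N(\psi)-S_N\|\psi\|^2\ge\delta N\|\psi\|^2
\end{equation}
whenever $\psi\ge0$ is symmetric and vanishes on $\{\max_hA_h>1-\eta/2\}$.
Suppose not. As $S_N/N\to J_\R$, along a sequence $N\to\infty$ there are
normalized functions of this kind with $Q_N(\psi)/N\le J_\G+o(1)$. By
\eqref{MF} we can choose points $z=z(N)$, outside any given null set, with
$a(z)>0$ and
\[
J(u_z)\to J_\G,\qquad\|u_z^2-\sigma_z\|\to0 .
\]
The second alternative of Lemma~\ref{lemcc} must hold for $u_z$. So, along a
subsequence, there are intervals $I_N$ of fixed length, escaping along one
half-line $h$, with $\int_{I_N}u_z^2>1-\eta/4$. Then
$\int_{I_N}\sigma_z>1-\eta/3$ for large $N$, and $\theta_h=1$ on the cells
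that meet $I_N$. Hence $A_h(x,z)>1-\eta/2$ for every $x\in\G$. This forces
$a(z)=0$, a contradiction that proves \eqref{near}.

Let $\vartheta$ be the continuous function equal to $0$ on $[0,1-\eta]$, to
$\pi/2$ on $[1-\eta/2,1]$, and affine in between. The sets $\{A_h>1-\eta\}$
are disjoint, because $\sum_hA_h\le1$. So the symmetric functions
\[
\chi_h=\sin\vartheta(A_h),\qquad\chi_0=\cos\Bigl(\sum_h\vartheta(A_h)\Bigr)
\]
satisfy $\chi_0^2+\sum\chi_h^2=1$. Their gradients vanish a.e.\ outside
$Z=\bigcup_h\{1-\eta<A_h<1-\eta/2\}$, and $|\nabla A_h|^2\le1/N$. For any
symmetric $\psi\ge0$, we obtain from \eqref{IMS}, \eqref{near} and Lemma~\ref{lemfar}
\[
Q_N(\psi)-S_N\|\psi\|^2\ge\int_Z\Bigl(\delta N\chi_0^2+\frac{c\eta N}2\sum_h\chi_h^2-\frac CN\Bigr)\psi^2\ge0
\]
when $N$ is large. Thus $\EE_N(\G)=S_N$, and Proposition~\ref{propthr} applies.
\end{proof}

\section{Proof of the existence results}\label{sec:ex}

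\begin{proof}[End of the proof of Theorem~\ref{thgen}]
By Proposition~\ref{propthr}, it remains to find a ground state when
$\EE_N<S_N$. We follow the geometric proof of the HVZ theorem (see
\cite{CFKS}). By \eqref{subadd} there is $\delta>0$ with
\begin{equation}\label{gap}
\EE_k+S_{N-k}\ge\EE_N+\delta\qquad\text{for }0\le k\le N-1 .
\end{equation}
Let $\psi_n$ be a minimizing sequence. By \eqref{trace} it is bounded in
$H^1$. Let $t(x)$ be the coordinate of $x$ on the half-lines, and zero on the
bounded edges, and fix an integer $R\ge1$. For each $n$, one of the shells
$\Sigma_m=\{mR\le t\le(m+1)R\}$, $1\le m\le R$, is such that the collisions
$x_i=x_j\in\Sigma_m$ contribute at most $C/R$ to $\sum D_{ij}(\psi_n)$. Choose
functions $\chi,\tilde\chi$ on $\G$, with derivatives $O(1/R)$, such that
$\chi^2+\tilde\chi^2=1$, $\chi=1$ for $t\le mR$ and $\chi=0$ for $t\ge(m+1)R$.
For $A\subset\{1,\dots,N\}$ put
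\[
\psi_n^A=\psi_n\prod_{i\in A}\chi(x_i)\prod_{i\notin A}\tilde\chi(x_i).
\]
In $\psi_n^A$, the particles of $A$ meet the other ones only in $\Sigma_m$, so
these interactions, summed over $A$, are $O(1/R)$. In the variables outside
$A$, the function $\psi_n^A$ lives on the half-lines and vanishes near their
origins. After an approximation by compactly supported functions, the relevant
parts of the half-lines can be placed on disjoint intervals of $\R$. So the
energy in these variables is at least $S_{N-|A|}\|\psi_n^A\|^2$. By
\eqref{IMS} and \eqref{gap},
\begin{align*}
Q_N(\psi_n)&\ge\sum_A\bigl(\EE_{|A|}+S_{N-|A|}\bigr)\|\psi_n^A\|^2-\frac CR\\
&\ge\EE_N+\delta\int_{\{\max_it(x_i)>R(R+1)\}}\psi_n^2-\frac CR .
\end{align*}
Since $R$ is arbitrary, no mass is lost at infinity. A subsequence converges
weakly in $H^1$ and strongly in $L^2$. The terms $D_{ij}$ converge by
\eqref{trace}, so the limit is a ground state.
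\end{proof}

\begin{proof}[Proof of Theorem~\ref{thH} (ii)]
There is a cut-edge $e$ whose deletion leaves a compact component
$\mathcal C$, possibly a single vertex. Let the coordinate of $e$ start from
$\mathcal C$. Since $\EE_N(\R^+)<S_N$ by \eqref{bounds}, there is a smooth
$\psi$ on $[0,\infty)^N$, compactly supported in some $[0,L)^N$, with
$Q_N(\psi)<S_N\|\psi\|^2$. If $e$ is bounded, give it length $L$. Define
$\pi:\G\to[0,L]$ as $0$ on $\mathcal C$, $\min(x,L)$ on $e$, and $L$
elsewhere. When the total length of $\mathcal C$ tends to zero, the norm and
the energy of $\psi(\pi(x_1),\dots,\pi(x_N))$ tend to those of $\psi$. Thus
$\EE_N(\G)<S_N$ if $\mathcal C$ is short enough, and Theorem~\ref{thgen} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thMF}]
The convergence of the energies is in Proposition~\ref{propMF}. If
$J_\G<J_\R=\lim S_N/N$, then $\EE_N(\G)<S_N$ for large $N$, and a ground state
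$\psi>0$ exists by Theorem~\ref{thgen}. By Lemma~\ref{lemcc}, the set
$\mathcal M$ of nonnegative minimizers of $J_\G$ is compact, and every
nonnegative minimizing sequence approaches it. Its elements are positive by
\cite[Proposition~3.3]{AST}. By \eqref{MF}, the nonnegative quantity
$J(u_z)-J_\G$ tends to zero in mean, hence
$\Ex\mathop{\rm dist}_{L^2}(u_z,\mathcal M)\to0$.

Now $\gamma_N=\Ex\,|u_z\rangle\langle u_z|$, and for unit vectors the trace
norm of $|u\rangle\langle u|-|v\rangle\langle v|$ is at most $2\|u-v\|$. So
$\gamma_N$ approaches, in trace norm, the compact convex set of the operators
$\int_{\mathcal M}|v\rangle\langle v|\,dP(v)$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thiff}]
Let $Z$ be the set of length vectors for which $J_\G=J_\R$. It is closed, as
one sees by stretching trial functions. Outside $Z$, (a), (b) and (c) all
hold, by Lemma~\ref{lemcc} and Theorem~\ref{thMF}~(i). In view of
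Lemma~\ref{lemDN} and Theorem~\ref{thMF}~(ii), it suffices to show that (a)
fails at almost every point of $Z$. Let then $\ell$ be a density point of $Z$
with pairwise distinct components (these conditions are void if there are no
bounded edges), and suppose that $J_\G$ has a minimizer $v$. By
\cite[Proposition~3.3]{AST} we may take $v>0$, and $v$ satisfies Kirchhoff's
conditions and
\[
v''+\mu v^3=\lambda v,\qquad\lambda=\int_\G\bigl(\mu v^4-|v'|^2\bigr).
\]
On each edge $e$, the quantity $|v'|^2+\frac\mu2v^4-\lambda v^2$ is a constant
$c_e$, and $c_e=0$ on the half-lines.

Stretch each bounded edge by a factor $t_e$, put $t_e=1$ on the half-lines,
and normalize the stretched function. Its energy is
\[
j(t)=\frac{\sum t_e^{-1}\int_e|v'|^2}{\sum t_e\int_ev^2}
-\frac\mu2\,\frac{\sum t_e\int_ev^4}{\bigl(\sum t_e\int_ev^2\bigr)^2},
\]
and $\partial j/\partial t_e=-\ell_ec_e$ at $t=(1,\dots,1)$. We have
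$j(t)\ge J_\R=j(1,\dots,1)$ whenever $(t_e\ell_e)\in Z$. A nonzero gradient
would therefore exclude from $Z$ a small open cone with vertex $\ell$, which
is impossible at a density point. So $c_e=0$ for all $e$.

It follows that $\lambda>0$, and that on each edge $v$ is a piece of a
translate of $M\mathop{\rm sech}(\sqrt\lambda x)$, with $M^2=2\lambda/\mu$. In
particular $|v'|$ is a function of $v$, positive where $v<M$. At a vertex
where $v<M$, Kirchhoff's condition says that $v$ increases in as many
directions as it decreases. Hence all the levels in $(0,M)$ that contain no
vertex have the same number $n$ of preimages. By the coarea formula, the mass
and the energy of $v$ are $n$ times those of
$M\mathop{\rm sech}(\sqrt\lambda x)$ on $\R^+$, that is,
\[
1=\frac{2n\sqrt\lambda}\mu,\qquad J(v)=-\frac\lambda3=-\frac{\mu^2}{12n^2}.
\]
Since $J(v)=-\mu^2/48$, we get $n=2$.

Thus a vertex where $v<M$ has degree four, and is the only point of its level.
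If there were two such vertices, two consecutive ones would be joined by two
edges of equal length. If there is exactly one, two half-lines leave it
downwards, and two arcs of equal length rise from it to the level $M$; these
arcs form either two equal pendants or a loop. If there is none, $\G$ is the
line. All these cases have been excluded.
\end{proof}

\section{The line with a pendant}\label{sec:T}

In this section we prove Theorem~\ref{thT}. By Theorem~\ref{thgen}, we have to
decide whether $Q_N-S_N\|\cdot\|^2$ takes negative values. By scaling, this
depends only on $N$ and $g\ell_N$. So we may assume that $g=8/N^2$ and that
the pendant has length
\[
K=\mu\ell_NN/8,\qquad K/N^{3/5}\to\tau .
\]
The three edges are oriented away from the junction. For $x\in\G$, let
$\pi(x)\in\R$ be the projection on the line, and let $t(x)\in[0,K]$ be the
distance from the line. Let $l,k,r$ be the numbers of particles on the left
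half-line, on the pendant and on the right half-line. We set
\[
d=r-l,\quad s=\frac kK,\quad\xi=\frac dK,\quad\eps=\frac{K^3}{N^4},\quad
p_j=\frac g2\,j(N-j)=1-\Bigl(\frac{2j-N}N\Bigr)^2 .
\]
The role of McGuire's function is now played by
\[
\Phi=\exp\Bigl(-\frac g4\sum_{i<j}|\pi(x_i)-\pi(x_j)|+\frac g2\sum_{i<j}\min\bigl(t(x_i),t(x_j)\bigr)\Bigr).
\]
If $b$ particles lie beyond $x_i$ on its edge, then $F_i=\partial_i\log\Phi$
equals $-a_b$ on the half-lines and $gb/2$ on the pendant. As a function of
$x_i$, it jumps by $-g/2$ at the other particles, it vanishes at the tip, and
its three values at the junction add up to zero. Let $B_i$ be a bounded
function which, in the variable $x_i$, is affine on each edge and shares the
last two properties. Then \eqref{slice} and \eqref{square} give
\begin{equation}\label{Tid}
\begin{gathered}
Q_N(\psi)-S_N\|\psi\|^2=\sum_i\|\partial_i\psi-(F_i+B_i)\psi\|^2+\int V\psi^2,\\
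V=U-\sum_i\bigl(2F_iB_i+B_i^2+\partial_iB_i\bigr),
\end{gathered}
\end{equation}
where $U=-S_N-\sum F_i^2$. Since $a_{N-1-b}=-a_b$, we can compute
\begin{equation}\label{U}
U=\sum_{b=l}^{l+k-1}a_b^2-\frac{g^2}4\sum_{b=0}^{k-1}b^2
=\frac{g^2}{16}\,k\bigl(d^2-(k-1)^2\bigr)=4\eps s\bigl(\xi^2-(s-1/K)^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thT} for $\tau>1$]
The lowest eigenvalue of $-\tau^{-5}\partial_\xi^2+\xi^2$ is $\tau^{-5/2}<1$.
So there is a smooth $\Theta$, supported in some $[-L,L]$ with $L\ge1$, such that
\[
I:=\int_\R\bigl(\tau^{-5}|\Theta'|^2+(\xi^2-1)\Theta^2\bigr)\,d\xi<0 .
\]
Let $Y=\frac2{NK}\sum\pi(x_i)$ and $\psi=\Theta(Y)\Phi$. We have
$|\nabla Y|^2\le4/(NK^2)=4\eps N^3/K^5$. By \eqref{Tid} with $B_i=0$, it
suffices to show that $\{|Y|\le L\}$ has finite $m$-measure (so that
$\psi\in H^1$) and that, for large $N$,
\begin{equation}\label{goal}
\int\Bigl(\frac{N^3}{K^5}\Theta'(Y)^2+\frac U{4\eps}\Theta(Y)^2\Bigr)dm<0,
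\qquad dm=\frac{e^{-K}}{N!}\Bigl(\prod_{j=1}^{N-1}p_j\Bigr)\Phi^2dx .
\end{equation}

Call \emph{sector} a set of configurations with given $k$ and $d$. On the
right half-line, let $y_j$ ($1\le j\le r$) be the length of the interval of
points having exactly $j$ particles beyond them. Define $y_j'$ ($1\le j\le l$)
in the same way on the left. Then $\Phi^2$ is the product of
$\exp(-\sum p_jy_j-\sum p_jy_j')$ and of a function of the positions on the
pendant, with values between $1$ and $\exp(4k^2K/N^2)$. Since $p_j=p_{N-j}$, a
sector with $k\ge1$ has measure
\begin{equation}\label{sector}
m(k,d)=e^{-K}\frac{K^k}{k!}\;c_k\prod_{l<j<l+k}p_j,\qquad1\le c_k\le e^{4k^2K/N^2}.
\end{equation}
Conditionally on this sector,
\begin{equation}\label{Y}
Y=\frac N{2K}\Bigl(\sum_{j\le r}\frac{Z_j}{N-j}-\sum_{j\le l}\frac{Z_j'}{N-j}\Bigr),
\end{equation}
where $Z_j=p_jy_j$ and $Z_j'=p_jy_j'$ are independent standard exponential
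variables. A sector with $k=0$ and $0<l<N$ has measure $e^{-K}/p_l\le Ne^{-K}$.
If $r=N$ then $Y\ge2y_N/K$, so the part of this sector where $|Y|\le L$ has
measure at most $KLe^{-K}$. The same holds if $l=N$.

Since $K^3/N^2\to0$, we have $c_k\to1$ uniformly for $k\le2K$. For $k>2K$ the
Poisson weight in \eqref{sector} is at most $e^{-ck}$, while
$c_k\le e^{4kK/N}$. By the Poisson tail bounds, the part of $\{|Y|\le L\}$
where $|k-K|>K^{2/3}$ has measure $O(e^{-cK^{1/3}})$. It contributes $o(1)$ to
\eqref{goal}, because the integrand is bounded by a power of $N$.

Let now $|k-K|\le K^{2/3}$; the following estimates are uniform in such $k$.
The product in \eqref{sector} is at most $1$. If $\xi$ stays bounded, it tends
to $1$, since its factors are at least $1-(|d|+k)^2/N^2$. In this case
\eqref{Y} has mean $\xi+o(1)$ and variance $O(N/K^2)=o(1)$. If instead
$\xi\ge10L$, we decrease $Y$ by dropping from the first sum the terms with
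$j>N/2$. What remains has mean at least $(d/2-1)/(2K)\ge\xi/5$, and fourth
central moment $O(N^2/K^4)$. So the conditional probability of $|Y|\le L$ is at
most $C\xi^{-4}$, and similarly for $\xi\le-10L$.

For fixed $k$, the variable $\xi$ runs over a grid of step $2/K$, and the
integrand in \eqref{goal} is $O(1+\xi^2)$. By dominated convergence of the
Riemann sums, the integral in \eqref{goal} equals $\frac K2(I+o(1))$, which is
negative for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thT} for $\tau<1$]
We choose $B_i$ so that $V\ge0$ in \eqref{Tid}.

\emph{Choice of the constants.} Fix $\alpha\in(1,\tau^{-5/2})$, and let
$\Omega(\xi)=\alpha\xi\chi(\xi/L)$, where $0\le\chi\le1$ is smooth, supported
in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put
$P=\Omega'-\tau^5\Omega^2$. As $\Omega'$ is bounded independently of $L$, for
$L$ large we have
\[
\xi^2-1+P(\xi)\ge(1-\tau^5\alpha^2)\xi^2-1+\Omega'(\xi)>0\qquad\forall\xi\in\R .
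\]
Next, there are $M\ge5$ and $c>0$ such that
\begin{equation}\label{inner}
4s(\xi^2-s^2)+4P(\xi)+2M(1-s^2)(1-s)\ge c(1+s^3)\qquad\forall s\ge0,\ \xi\in\R .
\end{equation}
Indeed, by monotonicity in $|\xi|$ outside $[-L,L]$, it suffices to consider
$|\xi|\le L$. For $|s-1|\le\delta$, with $\delta$ small, the sum of the first
two terms has a positive lower bound by continuity. For $|s-1|\ge\delta$ we
have $(1-s^2)(1-s)\ge c_\delta(1+s^3)$, and we take $M$ large. Finally, fix
$L'\ge L+1$ with $L'^2\ge2M$, and a compactly supported $\zeta$ with
$0\le\zeta\le1$, $|\zeta'|\le1$ and $\zeta=1$ on $[-L',L']$.

\emph{Choice of $B_i$.} Define
\[
\omega(d)=2K\eps\,\Omega(d/K),\qquad\beta(k,d)=M\eps\bigl(\zeta(d/K)-(k/K)^2\bigr).
\]
Let $B_i$ be $\beta-\omega$ if $x_i$ is on the right half-line, $\beta+\omega$
if it is on the left one, and $-2\beta\,(1-t(x_i)/K)$ if it is on the pendant.
Here $\beta$ and $\omega$ are evaluated at the counts of the \emph{other}
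$N-1$ particles, so $B_i$ is admissible in \eqref{Tid}. In the three cases
these counts are $(k,d-1)$, $(k,d+1)$ and $(k-1,d)$, and we mark them with the
subscripts $-$, $+$ and $0$. Since $2\sum_{b<r}a_b=p_r$, we obtain
\begin{align*}
V={}&U+p_r(\beta_--\omega_-)+p_l(\beta_++\omega_+)-2s\beta_0\\
&-r(\beta_--\omega_-)^2-l(\beta_++\omega_+)^2-\sum_{t(x_i)>0}\bigl(2F_iB_i+B_i^2\bigr).
\end{align*}
Write $V=U+\eps I_\omega+\eps I_\beta$, where $\eps I_\omega$ collects the
terms that contain $\omega$ after expanding the squares. Below, $o(1)$ is
uniform over all configurations. By \eqref{U}, $U\ge4\eps s(\xi^2-s^2)$. For
$\xi$ in a bounded set,
\begin{equation}\label{plr}
1-p_l,\ 1-p_r\le C(1+s^2)K^2/N^2=o(1/K)\,(1+s^2).
\end{equation}

\emph{Estimate of the two terms.} We have $I_\omega=0$ for $|\xi|>L'$. For
$|\xi|\le L'$, we use \eqref{plr}, $NK^2\eps\to\tau^5$ and $NK\eps\to0$ to get
\begin{equation}\label{Iomega}
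I_\omega\ge4P(\xi)-o(1)(1+s^2).
\end{equation}
In $I_\beta$, the terms quadratic in $\beta$ are bounded by
$CN\eps(1+s^4)\le o(1/K)+o(1)s^3$, because $s\le N/K$. The terms $2F_iB_i/\eps$
on the pendant add up to at most $C(k/N)^2(1+s^2)\le C(K/N)(s+s^3)$ in
absolute value. As for the other terms, by \eqref{plr} and $p_l,p_r\le1$,
\begin{align*}
(p_r\beta_-+p_l\beta_+)/\eps&\ge2M\bigl(\zeta(\xi)-s^2\bigr)-2M/K-o(1/K)(1+s^2),\\
-2s\beta_0/\eps&\ge-2Ms\bigl(\zeta(\xi)-s^2\bigr)-4Ms^2/K .
\end{align*}
Altogether, for large $N$ and in every configuration,
\begin{equation}\label{Ibeta}
I_\beta\ge2M\bigl(\zeta(\xi)-s^2\bigr)(1-s)-3M/K-o(1)(s+s^3).
\end{equation}

\emph{Conclusion.} If $|\xi|\le L'$, then \eqref{inner}, \eqref{Iomega} and
\eqref{Ibeta} give $V/\eps\ge(c-o(1))(1+s^3)$. If $|\xi|>L'$ and $k\ge1$, we
use $1/K\le s$ and $(\zeta-s^2)(1-s)\ge(s^3-3s)/2$ to find
\[
V/\eps\ge(4L'^2-6M)s+(M-4)s^3-o(1)(s+s^3)\ge(1-o(1))(s+s^3).
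\]
Finally, if $|\xi|>L'$ and $k=0$, then
\[
V=\beta_-(p_r-r\beta_-)+\beta_+(p_l-l\beta_+),\qquad0\le\beta_\pm\le M\eps .
\]
Here $N\beta_\pm\to0$, while $p_l,p_r\to1$ by \eqref{plr} wherever one of
$\beta_\pm$ is not zero. In all three cases $V\ge0$ for large $N$. Hence
$\EE_N(\G)=S_N$, and there is no ground state.
\end{proof}

\end{document}
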